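\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{subsection}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Gr}{\mathbf{Gray}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Bicat}{\mathbf{Bicat}}
\newcommand{\Tricat}{\mathbf{Tricat}}
\newcommand{\Tri}{\mathbf{Tri}}
\newcommand{\Ps}{\mathbf{Ps}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\Bb}{\overline{\mathfrak{B}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ev}{\mathrm{ev}}

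\title{Flexible models for trilimits without three-dimensional monad theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Miranda: tricategorical limits are modelled up to biequivalence by flexibly weighted $\Gr$-enriched limits, and every tricategory with finite trilimits is triequivalent to a $\Gr$-category with finite flexible limits. The first follows from a presentation of the universal trinatural transformation by generators and relations. The second then follows from the classical strictification of $\Cat$-valued pseudofunctors. Neither three-dimensional monad theory nor the tricategorical Yoneda lemma is assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context and motivation}

Limits in a tricategory are defined by cones which commute up to coherent equivalence, while enriched limits in a $\Gr$-category are defined by cones which commute strictly. The former are invariant under triequivalence, and the latter are the ones that can be computed. One dimension lower the two kinds of limit are reconciled by the flexible weights of \cite{BKPS}, which are the cofibrant objects of the projective model structure \cite{Gambino, Lack07}. Flexible limits are bilimits, and Power proved that a bicategory with finite bilimits is biequivalent to a $2$-category with finite flexible limits \cite{Power89}.

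Trilimits were introduced in \cite{Power07} and compared with enriched limits in Section 3.3 of \cite{Campbell16}. Miranda \cite{Miranda} showed that they are modelled by projective cofibrant weights on shapes with cofibrant hom-$2$-categories, and deduced a three-dimensional version of Power's theorem. His argument regards trihomomorphisms as pseudoalgebras for a $\Gr$-monad \cite{Buhne14}, applies the coherence theorem for pseudoalgebras from Part III of \cite{Gurski}, and computes the resulting codescent objects. The analogue of Power's theorem also draws on the tricategorical Yoneda lemma \cite{Buhne15} and on the construction and preservation of trilimits in $\Bicat$ and in functor tricategories. We replace all of this by two observations.

\begin{enumerate}
\item The axioms for a trinatural transformation are equations between cells of top dimension. The bimodule presented by its data and axioms is therefore a cell complex. The same data, read once more, contract this complex onto the hom bimodule.
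\item Every pseudofunctor into $\Cat$ is equivalent to a $2$-functor, so $2$-functors into $\Cat$ behave well even when their domain is not cofibrant. Unlike cofibrancy, this property of a codomain is inherited by flexible limits.
\end{enumerate}

Several ingredients have precedents. Obtaining weak transformations from a cofibrant replacement follows the pattern of \cite{Gambino, Lack07, Miranda}. Our bimodule is an algebraic form of the bar resolution \cite{Shulman}, and is a three-dimensional counterpart of the weights for pseudo and lax ends in \cite{Hirata}. Its contraction is the usual extra degeneracy. Strictifying $\Cat$-valued pseudofunctors by the bicategorical Yoneda lemma \cite{Street} is classical, and building flexible limits from a few basic ones goes back to \cite{BKPS}. A different response to the existence of non-cofibrant $2$-categories is to change the base of enrichment, as Campbell has recently done \cite{Campbell26}. Here the base remains $\Gr$.

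\subsection{Main results}

\begin{enumerate}
\item Section \ref{sec:model} proves Theorem \ref{thm:model}. Any weight and diagram can be replaced by a flexible weight $W$ and a $\Gr$-functor $F$ on a hom-wise cofibrant shape. For such data, $R$ is a trilimit exactly when there is a $\Gr$-natural pointwise biequivalence from $\B(-,R)$ to the presheaf of strict cones. Together with Corollary \ref{cor:model}, this gives the modelling of trilimits and tricolimits established in Theorems 4.2.4 and 4.3.7 and Corollary 4.3.9 of \cite{Miranda}.
\item Section \ref{sec:coherence} proves Theorem \ref{thm:coherence}, which is Theorem 5.1.7 of \cite{Miranda}: a small tricategory with finite trilimits is triequivalent to a $\Gr$-category with finite flexible limits. Our proof does not need the shapes of these limits to be hom-wise cofibrant. It also supplies two steps which the original argument leaves open (Remark \ref{rem:compare}).
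\end{enumerate}

\begin{remark}
Tricategories and their higher cells are those of \cite{Gurski}, and enriched category theory is used as in \cite{Kelly}. Shapes are small. Targets may be large, in which case their presheaves are considered in a larger universe. As in \cite{Miranda}, \emph{flexible} is a synonym for \emph{projective cofibrant}. Remark \ref{rem:flexible} compares this with the definition by a splitting condition.
\end{remark}

\section{Background}

This section states the results which we quote. They concern the model structure on $2$-categories and the general theory of tricategories, and none of them compares strict transformations with weak ones.

\subsection{Cofibrancy and flexible weights}

We write $\Gr$ for the symmetric monoidal closed category of small $2$-categories with the Gray tensor product. Its internal hom $\Gr(X,Y)$ is the full sub-$2$-category of $\Bicat(X,Y)$ on the $2$-functors. Cotensors are written $K\pitchfork R$, enriched limits are written $\{W,F\}$, and the hom-$2$-categories of any enriched functor category are written $[W,V]$.

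Let $D_k$ be the free-living $k$-cell. The four \emph{boundary maps} $i\colon S\to D$ are the inclusions of the boundaries of $D_0$, $D_1$ and $D_2$, and the map from the free-living parallel pair of $2$-cells onto $D_2$. A pushout along one of them adjoins an object, a $1$-cell, a $2$-cell, or an equation between parallel $2$-cells.

By \cite{Lack02, Lack04}, $\Gr$ is a monoidal model category whose weak equivalences are the biequivalences and whose cofibrations are generated by the boundary maps. Every object is fibrant, and an object is cofibrant exactly when its underlying category is free. In particular each $S$ and $D$ is cofibrant. The trivial fibrations are the biequivalences which are surjective on objects and full on $1$-cells.

\begin{definition}
A \emph{weight} on a small $\Gr$-category $\A$ is a $\Gr$-functor $\A\to\Gr$. To \emph{attach a cell} to a weight is to form a pushout along a map $i\otimes\A(a,-)$, with $i$ a boundary map. A \emph{cell complex} is a weight obtained from the initial one by a possibly transfinite sequence of cell attachments, and a \emph{finite complex} is one obtained by a finite sequence. A weight is \emph{flexible} if it is a retract of a cell complex.
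\end{definition}

\begin{proposition}\label{prop:projective}
Let $\A$ be hom-wise cofibrant.
\begin{enumerate}
\item There is a $\Gr$-enriched model structure on $[\A,\Gr]$ with pointwise weak equivalences and fibrations. Its cofibrant objects are the flexible weights.
\item Flexible weights are pointwise cofibrant.
\item If $W$ is flexible then $[W,-]$ sends pointwise biequivalences to biequivalences.
\item Each $[-,V]$ sends pointwise biequivalences between flexible weights to biequivalences.
\end{enumerate}
\end{proposition}

\begin{proof}
For part (1) see Section 5 of \cite{Moser}; the description of the cofibrant objects is the small object argument. Part (2) holds because each $i\otimes\A(a,b)$ is a cofibration. Parts (3) and (4) follow from Ken Brown's lemma, since every weight is fibrant.
\end{proof}

\subsection{Tricategories and trilimits}

We write $\Tri(W,V)$ for the hom-bicategories of $\Tricat(\A,\Bicat)$, and $\Ps(W,V)$ for the hom-$2$-categories of $\Tricat(\A,\Gr)$. When $\A$ is a $\Gr$-category, $J$ denotes the composite of the inclusions
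\[
[\A,\Gr]\longrightarrow\Tricat(\A,\Gr)\longrightarrow\Tricat(\A,\Bicat).
\]

\begin{definition}
A \emph{trilimit} of a trihomomorphism $F\colon\A\to\B$ weighted by a trihomomorphism $W\colon\A\to\Bicat$ is an object $R$ together with a trinatural biequivalence $\B(-,R)\sim\Tri(W,\B(-,F))$. A \emph{tricolimit} in $\B$ is a trilimit in $\B^\op$.
\end{definition}

\begin{proposition}\label{prop:tricat}
\hspace{1mm}
\begin{enumerate}
\item Every tricategory is triequivalent to a $\Gr$-category which is cofibrant and hom-wise cofibrant, and which is small if the tricategory is. Every trihomomorphism from a cofibrant $\Gr$-category to a $\Gr$-category is biequivalent to a $\Gr$-functor.
\item The inclusion $\Gr_c\to\Bicat$ of the $\Gr$-category of cofibrant $2$-categories is a triequivalence.
\item A trinatural transformation between $\Bicat$-valued trihomomorphisms is a biequivalence if its components are.
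\item Composition with a triequivalence, on either side, induces biequivalences on the homs of tricategories of trihomomorphisms. Hence trilimits are unaffected by changing the shape or target along a triequivalence, or the weight or diagram along a biequivalence.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is the coherence theorem of \cite{GPS} in the form given in Section 10.4 of \cite{Gurski}, together with Corollary 4.1 of \cite{Ferrer}. The $1$-cells in the homs of Gurski's construction are strings of generators, so these homs are cofibrant; see Appendix B of \cite{Ferrer}. For part (2) see Theorem 8.21 of \cite{Gurski}, and for part (3) see Proposition A.16 of \cite{Buhne15}. Part (4) is the usual invariance of the definitions, obtained by composing with a triequivalence inverse.
\end{proof}

\section{Simplifying the universal property}\label{sec:model}

Subsection \ref{sub:universal} represents trinatural transformations by a bimodule $Q$. Subsection \ref{sub:contract} contracts $Q$, and Subsection \ref{sub:model} draws the consequences for trilimits. In the first two of these, $\A$ is a small hom-wise cofibrant $\Gr$-category.

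\subsection{The universal trinatural transformation}\label{sub:universal}

A \emph{bimodule} is a weight $M$ on $\A^\op\otimes\A$. We write $g\cdot m\cdot f$ for the actions of $\A$, and $\circ$ for horizontal composition within $M(a,b)$. The basic examples are the hom bimodule $\A$ and the bimodule $\Gr(W-,V-)$ formed from two weights.

\begin{definition}\label{def:wedge}
A \emph{pseudo-wedge} $p$ in $M$ consists of
\begin{itemize}
\item objects $p_a\in M(a,a)$;
\item for $f\colon a\to b$, an adjoint equivalence $p_f\dashv p_f^\bullet$ in $M(a,b)$, with $p_f\colon p_b\cdot f\to f\cdot p_a$;
\item for $\theta\colon f\Rightarrow f'$ and $g\colon b\to c$, invertible $2$-cells
\begin{gather*}
p_\theta\colon(\theta\cdot p_a)\circ p_f\Rightarrow p_{f'}\circ(p_b\cdot\theta),\\
\Pi_{g,f}\colon(g\cdot p_f)\circ(p_g\cdot f)\Rightarrow p_{gf},\qquad
\iota_a\colon p_{1_a}\Rightarrow 1_{p_a}.
\end{gather*}
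\end{itemize}
These are subject to the following axioms.
\begin{itemize}
\item[(W1)] The cells $p_\theta$ make $p_f$ pseudonatural in $f$.
\item[(W2)] $\Pi_{g,f}$ is a modification in $g$ for fixed $f$, and in $f$ for fixed $g$.
\item[(W3)] The two $2$-cells $(ug\cdot p_f)\circ(u\cdot p_g\cdot f)\circ(p_u\cdot gf)\Rightarrow p_{ugf}$, given by $u\cdot\Pi_{g,f}$ followed by $\Pi_{u,gf}$ and by $\Pi_{u,g}\cdot f$ followed by $\Pi_{ug,f}$, are equal.
\item[(W4)] $\Pi_{1,f}=p_f\circ(\iota_b\cdot f)$ and $\Pi_{f,1}=(f\cdot\iota_a)\circ p_f$.
\end{itemize}
A \emph{morphism} $m\colon p\to q$ consists of $1$-cells $m_a\colon p_a\to q_a$ and invertible $2$-cells $m_f\colon q_f\circ(m_b\cdot f)\Rightarrow(f\cdot m_a)\circ p_f$ such that
\begin{itemize}
\item[(M1)] $m_f$ is a modification in $f$;
\item[(M2)] the cells $\Pi$ of $p$ and $q$ identify $m_{gf}$ with the pasting of $m_g\cdot f$ and $g\cdot m_f$;
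\item[(M3)] the cells $\iota$ of $p$ and $q$ identify $m_{1_a}$ with the identity of $m_a$.
\end{itemize}
A \emph{$2$-cell} $m\Rightarrow n$ is a family $\sigma_a\colon m_a\Rightarrow n_a$ commuting with the $m_f$ and $n_f$. Morphisms compose by pasting squares, and $2$-cells compose componentwise.
\end{definition}

For $M=\Gr(W-,V-)$ these are the definitions of trinatural transformation, trimodification and perturbation in Chapter 4 of \cite{Gurski}, with the identity constraints of $\A$, $W$ and $V$ deleted. The $2$-category of pseudo-wedges is then $\Ps(W,V)$.

\begin{lemma}\label{lem:Q}
There is a cell complex $Q$ such that $[Q,M]$ is isomorphic to the $2$-category of pseudo-wedges in $M$, naturally in the bimodule $M$.
\end{lemma}

\begin{proof}
Starting from the initial bimodule, attach the objects $p_a$, then the $1$-cells $p_f$ and $p_f^\bullet$, then the units, counits, $p_\theta$, $\Pi_{g,f}$ and $\iota_a$ together with their prospective inverses. The inverse laws, the triangle identities and (W1)--(W4) are equations between parallel $2$-cells, so they too can be imposed by attaching cells. The result is a cell complex $Q$, and maps $Q\to M$ are pseudo-wedges in $M$.

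A $k$-cell of $[Q,M]$ is thus a pseudo-wedge in $\Gr(D_k,M)$. For $k=1$, the objects of this cotensor are $1$-cells of $M$, its $1$-cells are squares filled by invertible $2$-cells, and its $2$-cells are pairs of $2$-cells satisfying one equation. So a pseudo-wedge in it consists of its two ends $p$ and $q$, a $1$-cell $m_a$ for each generator $p_a$, a square $m_f$ for each generator $p_f$, and an equation for each generating $2$-cell. The equations for $p_\theta$, $\Pi$ and $\iota$ are (M1), (M2) and (M3). Those for the unit and counit say that the square on $p_f^\bullet$ is obtained from $m_f$ by taking mates. The relations of $Q$ add nothing, since a $2$-cell of the cotensor is determined by its ends. For $k=2$ we get in addition a $2$-cell $\sigma_a$ for each $p_a$ and an equation for each $p_f$; the equation for $p_f^\bullet$ is its mate. Compositions agree, because pseudonatural transformations also compose by pasting squares.
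\end{proof}

We keep the letter $p$ for the universal pseudo-wedge in $Q$. Let $\pi\colon Q\to\A$ classify the pseudo-wedge which has objects $1_a$ and whose other data are identities.

\subsection{The classifier as a cofibrant replacement}\label{sub:contract}

For a weight $W$ on $\A$, put
\[
LW=Q\otimes_\A W=\int^aQ(a,-)\otimes Wa,\qquad\varepsilon=\pi\otimes_\A W\colon LW\to W.
\]

\begin{proposition}\label{prop:L}
\hspace{1mm}
\begin{enumerate}
\item $[LW,V]\cong\Ps(W,V)$, and under this isomorphism $[\varepsilon,V]$ is the inclusion of $[W,V]$.
\item If $W$ is pointwise cofibrant then $LW$ is flexible.
\item The map $\varepsilon$ is a pointwise trivial fibration.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) follows from Lemma \ref{lem:Q} and the isomorphism $[M\otimes_\A W,V]\cong[M,\Gr(W-,V-)]$, which is natural in $M$. For part (2), the functor $-\otimes_\A W$ preserves colimits. It sends $i\otimes\A(-,a)\otimes\A(b,-)$ to $(i\otimes Wa)\otimes\A(b,-)$, which is a projective cofibration when $Wa$ is cofibrant. Since $Q$ is a cell complex, $LW$ is cofibrant.

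For part (3), fix $b$. The map $\pi\colon Q(-,b)\to\A(-,b)$ has the $\Gr$-natural section $s(u)=p_b\cdot u$. We construct a $1$-cell $h\colon s\pi\to1$. By the enriched Yoneda lemma,
\[
[Q(-,b),Q(-,b)]\cong[Q,M],\qquad\text{where }M(a,c)=\Gr(\A(c,b),Q(a,b)).
\]
The actions on $M$ are $(g\cdot m)(u)=m(ug)$ and $(m\cdot f)(u)=m(u)\cdot f$. The identity corresponds to the pseudo-wedge $t$ obtained by letting $u$ act on $p$, so that $t_a(u)=u\cdot p_a$, $t_f(u)=u\cdot p_f$, and so on. The map $s\pi$ corresponds to the pseudo-wedge $r$ with $r_a(u)=p_b\cdot u$, whose other data are identities. Define $h\colon r\to t$ by
\[
h_a(u)=p_u\colon p_b\cdot u\to u\cdot p_a,\qquad
h_f(u)=\Pi_{u,f}\colon(u\cdot p_f)\circ(p_u\cdot f)\Rightarrow p_{uf}.
\]
Each condition on $h$ is one of the axioms for $p$.
\begin{itemize}
\item $h_a$ is pseudonatural in $u$, with constraints $p_\theta$, by (W1).
\item $h_f$ is a modification in $u$ by (W2) for the first variable of $\Pi$.
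\item (M1) is (W2) for the second variable of $\Pi$.
\item (M2) for $(g,f)$, evaluated at $u$, is (W3) for $(u,g,f)$.
\item (M3), evaluated at $u$, is the equation for $\Pi_{u,1}$ in (W4).
\end{itemize}

Now apply the $\Gr$-functor $-\otimes_\A W\colon[\A^\op,\Gr]\to\Gr$. We obtain a section $s$ of $\varepsilon_b\colon(LW)b\to Wb$ and a pseudonatural transformation $h\colon s\varepsilon_b\to1$. The objects of $Q$ are generated by the $p_a$, so every object $y$ of $(LW)b$ has the form $(u\cdot p_a)\otimes x$. The component $h_y=p_u\otimes x$ is an equivalence with pseudo-inverse $h_y^\bullet=p_u^\bullet\otimes x$, and $\varepsilon_b$ sends both to identities. Hence $\varepsilon_b$ is a biequivalence which is surjective on objects. It is full on $1$-cells, since $g\colon\varepsilon_by\to\varepsilon_bz$ is the image of $h_z\circ s(g)\circ h_y^\bullet$.
\end{proof}

\begin{remark}\label{rem:flexible}
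By parts (2) and (3), a weight is flexible if and only if it is pointwise cofibrant and $\varepsilon$ has a $\Gr$-natural section. By part (1), the existence of this section is the condition of Definition 4.3.1 of \cite{Miranda}. There it is identified with projective cofibrancy, which is the property used in the proof of the coherence theorem. The identification requires pointwise cofibrancy, since on the terminal shape $s$ is such a section for every $2$-category $W$.
\end{remark}

\subsection{Trilimits as homotopy limits}\label{sub:model}

\begin{theorem}\label{thm:model}
Let $\B$ be a $\Gr$-category.
\begin{enumerate}
\item If $\A$ is hom-wise cofibrant and $W$ is a flexible weight on $\A$, then $J\colon[W,V]\to\Tri(W,V)$ is a biequivalence for every weight $V$.
\item For such $\A$ and $W$, and any $\Gr$-functor $F\colon\A\to\B$, an object $R$ is a trilimit of $F$ weighted by $W$ if and only if there is a $\Gr$-natural pointwise biequivalence
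\[
w\colon\B(-,R)\longrightarrow[W,\B(-,F)].
\]
In particular $\{W,F\}$ is a trilimit whenever it exists.
\item Let $\A$ be any small tricategory, and let $W\colon\A\to\Bicat$ and $F\colon\A\to\B$ be trihomomorphisms. There are a triequivalence $E\colon\A'\to\A$ from a cofibrant and hom-wise cofibrant $\Gr$-category, a flexible weight $W'\sim WE$, and a $\Gr$-functor $F'\sim FE$. The pairs $(W,F)$ and $(W',F')$ have the same trilimits.
\end{enumerate}
\end{theorem}

\begin{proof}
For part (1), suppose first that $V$ is pointwise cofibrant. The map in question is
\[
[W,V]\xrightarrow{\;[\varepsilon,V]\;}[LW,V]\cong\Ps(W,V)\longrightarrow\Tri(W,V).
\]
Since $W$ is pointwise cofibrant, Proposition \ref{prop:L} makes $\varepsilon$ a pointwise biequivalence between flexible weights. So the first arrow is a biequivalence by Proposition \ref{prop:projective}(4). The last arrow is one by Proposition \ref{prop:tricat}(2) and (4), as $W$ and $V$ take values in $\Gr_c$. For general $V$, choose a cofibrant replacement $V'\to V$. Composition with it is a biequivalence on both sides, by Propositions \ref{prop:projective}(3) and \ref{prop:tricat}(3).

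For part (2), put $P=[W,\B(-,F)]$. The action of $J$ on homs is a trinatural transformation $P\to\Tri(W,\B(-,F))$, and it is a biequivalence by part (1) and Proposition \ref{prop:tricat}(3). So $R$ is a trilimit exactly when there is a trinatural $t\colon\B(-,R)\to P$ whose components are biequivalences. Any $w$ as in the statement is such a $t$. Conversely, given $t$, let $w$ be the $\Gr$-natural transformation corresponding to $x=t_R(1_R)$. Evaluating the constraints of $t$ at $1_R$ gives equivalences $t_X(u)\simeq P(u)(x)=w_X(u)$, pseudonatural in $u\in\B(X,R)$. Hence each $w_X$ is a biequivalence.

For part (3), Proposition \ref{prop:tricat}(1) and (2) provide $E$, $F'$, and a $\Gr$-functor $W_1\colon\A'\to\Gr_c$ biequivalent to $WE$. Take $W'=LW_1$ and apply Propositions \ref{prop:L} and \ref{prop:tricat}(3) and (4).
\end{proof}

\begin{corollary}\label{cor:model}
\hspace{1mm}
\begin{enumerate}
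\item A $\Gr$-category with flexible limits on hom-wise cofibrant shapes has all trilimits, and a $\Gr$-functor out of it which preserves the former preserves the latter. For existence, the weights $LW_1$ with $W_1$ pointwise cofibrant on a cofibrant shape suffice. The same holds for colimits.
\item With $\A$ and $\A'$ as in Theorem \ref{thm:model}(3), $\Tricat(\A,\Bicat)$ is triequivalent to the full sub-$\Gr$-category of $[\A',\Gr]$ on the flexible weights.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) combines parts (2) and (3) of the theorem, applied to $\B$ or to $\B^\op$. For part (2), the restriction of $J$ to flexible weights on $\A'$ is locally a biequivalence by part (1) of the theorem, and is triessentially surjective by the proof of part (3).
\end{proof}

\begin{remark}
Theorem 4.2.4 of \cite{Miranda} phrases the criterion in terms of a weight representing $\Ps(W,-)$, where $W$ is a locally strict trihomomorphism from a cofibrant shape to $\Gr_c$. Choose a $\Gr$-functor $W_1\sim W$ with values in $\Gr_c$. Then $\Ps(W,-)\sim\Ps(W_1,-)\cong[LW_1,-]$ by $\Gr$-natural pointwise biequivalences, so that formulation follows from ours.
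\end{remark}

\section{Coherence for tricategories with finite trilimits}\label{sec:coherence}

Throughout Subsections \ref{sub:local} and \ref{sub:Bbar}, $\B$ is a small hom-wise cofibrant $\Gr$-category, and a \emph{presheaf} is a $\Gr$-functor $\B^\op\to\Gr$. Presheaves have all small enriched limits, but there may be too few strict maps between them. Subsection \ref{sub:local} replaces each representable by a presheaf which receives enough strict maps. Subsection \ref{sub:Bbar} collects such presheaves into a $\Gr$-category $\Bb$, and Subsection \ref{sub:finite} constructs its finite flexible limits.

\subsection{Presheaves which receive enough strict maps}\label{sub:local}

\begin{notation}\label{not:size}
Let $\C_0$ be a small full sub-$2$-category of $\Cat$ containing every category $\B(b,c)(u,v)$. For each $c\in\B$, define a weight on $\B$ by
\[
U_c(b)=\Gr(\B(b,c),\C_0),
\]
and choose a pointwise biequivalence $Z_c\to U_c$ with $Z_c$ flexible.

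Let $\kappa$ be an infinite regular cardinal exceeding the number of cells in $\B$, in $\C_0$, and in every $U_c(b)$ and $Z_c(b)$. Call a set or category \emph{light} if its cardinality is less than $\beth_\kappa$. This is a strong limit cardinal of cofinality $\kappa$. Light sets are therefore closed under power sets, and under unions and products of fewer than $\kappa$ sets. Let $\C\supseteq\C_0$ be a small full sub-$2$-category of $\Cat$ whose objects are light and include an isomorphic copy of every light category.
\end{notation}

The cardinals serve only to keep all hom-$2$-categories small. On a first reading one may take `light' and `fewer than $\kappa$' to mean small, and $\C$ to be $\Cat$.

\begin{definition}
A $2$-category is \emph{tame} if its hom-categories are light and it has fewer than $\kappa$ equivalence classes of objects. A presheaf is \emph{tame} if its values are. A presheaf $P$ is \emph{local} if $[f,P]$ is a biequivalence for every pointwise biequivalence $f$ between tame presheaves.
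\end{definition}

\begin{lemma}\label{lem:cat}
If $f$ is a biequivalence between tame $2$-categories then $\Gr(f,\C)$ is a biequivalence.
\end{lemma}

\begin{proof}
Certainly $\Bicat(f,\C)$ is a biequivalence. So it suffices to show that for tame $X$, every pseudofunctor $G\colon X\to\C$ is equivalent to a $2$-functor. Choose a full sub-$2$-category $X_0$ with fewer than $\kappa$ objects which meets every equivalence class, and put
\[
G'x=\Bicat(X_0,\Cat)\big(X(x,-)|_{X_0},\,G|_{X_0}\big).
\]
This is strictly $2$-functorial in $x$. Since $X_0\to X$ is a biequivalence, the bicategorical Yoneda lemma gives $G'\simeq G$. The cells of $X_0$ and of the categories $X(x,y)$ and $Gy$, for $y\in X_0$, form a light set. If $\nu$ is an infinite light bound on its size, then $G'x$ has size at most $2^\nu$. Replacing each $G'x$ by an isomorphic copy gives a $2$-functor into $\C$.
\end{proof}

\begin{lemma}\label{lem:local}
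For each $c\in\B$ there is a pointwise biequivalence $e_c\colon\B(-,c)\to P_c$ with $P_c$ tame and local.
\end{lemma}

\begin{proof}
Put $N(b)=\Gr(Z_c(b),\C)$. The symmetry of $\Gr$ gives an isomorphism
\[
[X,N]\cong[Z_c,\Gr(X-,\C)],
\]
natural in the presheaf $X$. So $N$ is local, by Lemma \ref{lem:cat} and Proposition \ref{prop:projective}(3). The hom-categories of $N(b)$ are light, since their objects and arrows are families of fewer than $\kappa$ elements of prescribed light sets.

Evaluation and restriction give a $\Gr$-natural map
\[
e_c\colon\B(b,c)\xrightarrow{\;u\,\mapsto\,\ev_u\;}\Gr(U_c(b),\C)\longrightarrow N(b).
\]
We claim that it is an equivalence on hom-categories. The second arrow is a biequivalence by Lemma \ref{lem:cat}. For the first, write $Y=\B(b,c)$ and $H=Y(u,-)$, which is an object of $U_c(b)$. By the bicategorical Yoneda lemma for $Y$, the pair $(H,1_u)$ represents $\ev_u$ up to equivalence. By the same lemma for $U_c(b)$, the functor
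\[
\Gr(U_c(b),\C)(\ev_u,\ev_v)\longrightarrow\ev_v(H)=Y(u,v),\qquad\tau\mapsto\tau_H(1_u),
\]
is an equivalence. It is a retraction of the functor $\theta\mapsto\ev_\theta$, which proves the claim.

Let $P_c(b)$ be the full sub-$2$-category of $N(b)$ on the objects equivalent to some $e_c(u)$. This defines a subpresheaf, the map $e_c\colon\B(-,c)\to P_c$ is a pointwise biequivalence, and $P_c$ is tame. Each $[X,P_c]$ is full and closed under equivalence in $[X,N]$. If $f\colon X\to X'$ is a pointwise biequivalence, then $t\colon X'\to N$ lands in $P_c$ exactly when $tf$ does. So for tame $X$ and $X'$ the biequivalence $[f,N]$ restricts to a biequivalence $[f,P_c]$.
\end{proof}

\subsection{The replacement $\Gr$-category}\label{sub:Bbar}

\begin{definition}
Let $\Bb$ be the full sub-$\Gr$-category of $[\B^\op,\Gr]$ on the tame local presheaves which receive a pointwise biequivalence from a representable.
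\end{definition}

\begin{proposition}\label{prop:Bbar}
\hspace{1mm}
\begin{enumerate}
\item $\Bb$ is triequivalent to $\B$.
\item Let $W$ be a flexible weight with fewer than $\kappa$ cells in total, on a hom-wise cofibrant shape $\A$, and let $F\colon\A\to\Bb$ be a $\Gr$-functor. If the trilimit exists in $\Bb$, then the presheaf $\{W,F\}$ belongs to $\Bb$.
\end{enumerate}
\end{proposition}

\begin{proof}
For part (1), take $P,P'\in\Bb$ and a pointwise biequivalence $e\colon\B(-,c)\to P$. Composition with $e$ gives biequivalences
\[
[P,P']\to[\B(-,c),P'],\qquad\Tri(P,P')\to\Tri(\B(-,c),P'),
\]
the first because $P'$ is local and the second by Proposition \ref{prop:tricat}(3). Representables are flexible, so by Theorem \ref{thm:model}(1) the map $J$ between the codomains is a biequivalence. Hence so is the map $J$ between the domains. Thus $J\colon\Bb\to\Tricat(\B^\op,\Bicat)$ is locally a biequivalence. By Theorem \ref{thm:model}(1) and the enriched Yoneda lemma, so is $c\mapsto J\B(-,c)$. The two have the same triessential image, by Lemma \ref{lem:local} and the definition of $\Bb$.

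For part (2), put $P=\{W,F\}$. We have $[X,P]\cong[W,[X,F-]]$ and each $Fa$ is local, so $P$ is local by Proposition \ref{prop:projective}(3). The hom-categories of $P(b)=[W,F(-)(b)]$ are light, since their objects and arrows are families of elements of prescribed light sets, indexed by cells of $W$.

Let $R\in\Bb$ be the trilimit. By Theorem \ref{thm:model}(2) and the enriched Yoneda lemma, there is a map $w\colon R\to P$ such that $[X,w]$ is a biequivalence for all $X\in\Bb$. Take $X=P_c$. Since $R$ and $P$ are local, restriction along $e_c$ shows that $[\B(-,c),w]\cong w_c$ is a biequivalence. So $w$ is a pointwise biequivalence. It follows that $P$ is tame and receives a pointwise biequivalence from a representable.
\end{proof}

\subsection{Finite weights}\label{sub:finite}

We use the two notions of finiteness from \cite{Campbell16} and Definition 5.1.6 of \cite{Miranda}.

\begin{definition}
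A trilimit is \emph{finite} if its shape and all values of its weight have finitely many cells. An enriched weight is \emph{finite} if its shape is a finitely presented $\Gr$-category and its values are finitely presented $2$-categories.
\end{definition}

The next lemma is an instance of a standard argument about cell complexes; compare \cite{MRV}.

\begin{lemma}\label{lem:finite}
A finite flexible weight $W\colon\A\to\Gr$ is a retract of a finite complex.
\end{lemma}

\begin{proof}
The ordinary category of weights on $\A$ is locally finitely presentable, and $W$ is a finitely presentable object of it. Indeed, a map $W\to V$ is a finite family of $2$-functors $Wa\to Va$ which is natural with respect to the finitely many generating cells of $\A$. Naturality for a $k$-cell of $\A(a,b)$ is an equation between $2$-functors $D_k\otimes Wa\to Vb$. The $2$-categories $Wa$ and $D_k\otimes Wa$ are finitely presented, and finite limits of sets commute with filtered colimits.

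It now suffices to show that any map from a finitely presentable weight $K$ to a cell complex factors through a finite complex. We use induction on the length of the cell complex, the initial and limit stages being clear. Suppose that $X'$ is obtained from $X$ by attaching one cell. Write $X$ as a filtered colimit of finitely presentable weights $X_j$, over which the attaching map is compatibly defined. Then $X'$ is the filtered colimit of the weights $X_j'$ obtained by attaching the cell to $X_j$, so $K\to X'$ factors through some $X_j'$. By induction $X_j\to X$ factors through a finite complex $Y$. Attaching the cell to $Y$ gives a finite complex through which $X_j'\to X'$ factors.
\end{proof}

\begin{theorem}\label{thm:coherence}
Every small tricategory $\B$ with finite trilimits is triequivalent to a $\Gr$-category $\Bb$ which has $\Gr$-enriched limits for all finite flexible weights, and in particular for those on hom-wise cofibrant shapes.
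\end{theorem}

\begin{proof}
By Proposition \ref{prop:tricat} we may assume that $\B$ is a small hom-wise cofibrant $\Gr$-category. Then $\Bb$ is triequivalent to $\B$ by Proposition \ref{prop:Bbar}(1), and so has finite trilimits. We apply Proposition \ref{prop:Bbar}(2) to three kinds of flexible weight. In each case the shape is hom-wise cofibrant, and both shape and weight have finitely many cells.
\begin{enumerate}
\item[(a)] The empty weight on the empty shape shows that $\Bb$ contains the terminal presheaf.
\item[(b)] Let $S\to D$ be a boundary map. Consider the shape with objects $0$ and $1$, hom $S$ from $0$ to $1$, and no other non-identity cells. A diagram of this shape is a map $R\to S\pitchfork R'$. The weight $0\mapsto D_0$, $1\mapsto D$ is obtained by attaching one cell to the representable at $0$. It shows that $\Bb$ contains the pullback $R\times_{S\pitchfork R'}(D\pitchfork R')$ whenever it contains $R$ and $R'$.
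\item[(c)] Consider the monoid $\{1,e\}$ with $e^2=e$, as a one-object shape with discrete hom. The terminal weight is a retract of the representable, and its limits split idempotents. So $\Bb$ is closed under retracts.
\end{enumerate}

Now let $W$ be a finite flexible weight on $\A$, let $F\colon\A\to\Bb$ be a $\Gr$-functor, and form limits among all presheaves. If $Y'$ is obtained from a weight $Y$ by attaching a cell at $a$, then
\[
\{Y',F\}\cong\{Y,F\}\times_{S\pitchfork Fa}(D\pitchfork Fa).
\]
By (a), (b) and induction, $\{Y,F\}\in\Bb$ for every finite complex $Y$. By Lemma \ref{lem:finite}, $\{W,F\}$ is a retract of such a presheaf, so it lies in $\Bb$ by (c). Since $\Bb$ is a full sub-$\Gr$-category, $\{W,F\}$ is also the limit in $\Bb$.
\end{proof}

\begin{remark}
The $\Gr$-category $\Bb$ is large but has small homs. Closing the set of all $P_c$ under chosen finite flexible limits, in countably many steps, gives a small full sub-$\Gr$-category with the same properties. The statement for finite tricolimits follows by considering $\B^\op$.
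\end{remark}

\begin{remark}\label{rem:compare}
The proof of Theorem 5.1.7 of \cite{Miranda} forms limits among projective cofibrant presheaves. These are not closed even under products: if $\B(b,c)$ has a non-identity $1$-cell, then the underlying category of $\B(b,c)\times\B(b,c)$ is not free. This is why we work with local presheaves. That proof also applies the hypothesis of finite trilimits to a finitely presented weight, which may have infinitely many cells. Lemma \ref{lem:finite} and cases (a)--(c) above make the passage between the two notions of finiteness.
\end{remark}

\section{Conclusions and future directions}

Beyond the general facts of Proposition \ref{prop:tricat}, the comparison between trilimits and flexible limits needs one three-dimensional calculation. This is the check in Proposition \ref{prop:L} that $p_u$ and $\Pi_{u,f}$ form a morphism of pseudo-wedges. The coherence theorem then needs only the bicategorical Yoneda lemma and an induction over cells. It would be interesting to know which other monoidal model categories have enough objects with the property of $\C$ in Lemma \ref{lem:cat}, since these would be natural bases over which to repeat the construction of Section \ref{sec:coherence}.

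\end{document}
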